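# Timed Fork–Join Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce timed fork–join processes (TFJP), a dense-time model of recursive programs in which a process forks two children and later resumes with their results. Processes have any number of clocks, may be subject to deadlines, and may be aborted together with their descendants. The one restriction is that a join observes the timing of only one child. The model contains timed basic parallel processes (TBPP) and pushdown automata with a timed stack.

We prove that coverability and reachability are EXPSPACE-complete, and that reachability of a regular set of configurations is 2EXPSPACE-complete. All three problems become undecidable, with a single clock, if a join may also bound the age of its other child from above.

The upper bounds rest on a periodicity theorem for equations over sets of numbers with addition and one-sided intersection. We also prove the conjecture of Clemente, Hofman and Totzke that simple reachability for one-clock TBPP is in P.

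## 1 Introduction

How much synchronisation can an unbounded network of timed processes have before its verification becomes undecidable?

The two extremes are understood. Unrestricted synchronisation gives timed Petri nets and timed networks. There, reachability is undecidable with one clock per process [21]. Coverability is hyper-Ackermannian with one clock [3, 11] and undecidable with two [2]. Clemente, Hofman and Totzke [7] forbid synchronisation altogether. For their *timed basic parallel processes* (TBPP), coverability is PSPACE-complete and reachability is EXPTIME-complete, with any number of clocks.

A TBPP process cannot wait for a process it has created. The model therefore has no procedure calls, results, joins or timeouts on subtasks, which are the usual means of coordination in structured concurrent programs. We show that all of these can be added at once, and we identify the feature that cannot. A parent may know exactly when one child finished. Of the other child it may ask that it has finished *by now*, or that it has survived *until now*. It may not ask that it finished *just now*.

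**Our contributions.** We call the resulting model *timed fork–join processes* (TFJP). Coverability and reachability for TFJP are EXPSPACE-complete, and reachability of a regular set of configurations is 2EXPSPACE-complete (Theorem 8). A regular target can require unboundedly many processes to satisfy exact clock constraints at the same instant. Such targets were not covered by [7], even for TBPP. To our knowledge, this is the first decidability result that combines dense time, recursion, unbounded forking and joins.

Each of three ways of giving a join access to the timing of its second child makes all these problems undecidable with one clock (Theorem 14).

The main tool is a theorem on equations over sets of natural numbers. With addition and intersection, emptiness of the least solution is undecidable [13]. We allow intersection only with the upward or downward closure of an unknown, but with arbitrary recursion through these tests. The least solution is then ultimately periodic, with threshold and period of polynomially many bits, and it can be analysed in polynomial space (Theorem 1).

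Finally, [7] leaves simple reachability for one-clock TBPP between P and NP and conjectures that it is in P. We prove this (Theorem 7).

**Related research.** Without clocks, our model is a form of ground tree rewriting [17], close to PA processes [18] and split–join systems [14]. Dynamic pushdown networks [6] are an untimed model in which threads may also outlive the call that created them. We do not treat that feature.

Recursion and time without concurrency are combined in pushdown timed automata [5] and their timed-stack extensions [1, 8]. As in [1, 8], and unlike in recursive timed automata [20], the clocks of a suspended caller keep running. Our treatment of fractional clock values follows the region construction [4] and its use in [8]. Theorem 1 extends the regularity of unary context-free languages [10]. Our lower bounds adapt ideas from [9, 12, 19], as indicated in the proofs.

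**Outline.** Section 2 defines the model and Section 3 proves the periodicity theorem. Section 4 settles the conjecture on one-clock TBPP. Section 5 treats TFJP with any number of clocks, and Section 6 proves undecidability for unrestricted joins. The complexity lower bounds are proved in Appendix A.

## 2 Preliminaries

**Notations.** For sets of numbers, let $A+B=\{a+b : a\in A,\ b\in B\}$. We write ${\uparrow}A$ and ${\downarrow}A$ for the upward and downward closures of $A$. They are taken in $\mathbb N$, except in Section 4, where they are taken in $\mathbb R_{\ge0}$. A set $A\subseteq\mathbb N$ has *threshold* $n_0$ and *period* $P\ge 1$ if $n\in A\Leftrightarrow n+P\in A$ for all $n>n_0$.

**Clocks.** Fix a finite set $\mathcal C$ of clocks. A *constraint* is a conjunction of comparisons $x\bowtie k$, where $x\in\mathcal C$, $k\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. An *invariant* is a constraint that uses only $<$ and $\le$. An *update* $R$ is a sequence of assignments $x:=k$ and $x:=y$. For a valuation $\nu\in\mathbb R_{\ge0}^{\mathcal C}$, we write $\nu[R]$ for the updated valuation and $\nu+t$ for the valuation after $t$ time units.

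**Timed fork–join processes.** A TFJP consists of finitely many clocks, nonterminals and rules, and an invariant for each nonterminal. A nonterminal is *patient* if its invariant is $\mathit{true}$. A *pattern* $\pi$ is a patient nonterminal or the symbol $*$. There are *local*, *fork* and *join* rules:
$$X\xrightarrow{\varphi;R}Y,\qquad X\xrightarrow{\varphi;R}U(Y,Z),\qquad U(Y,\pi)\xrightarrow{\varphi;R}X .$$
Here $\varphi$ is a constraint and $R$ an update. In a join rule, both may also read a primed copy $x'$ of each clock $x$.

A *process* is a pair $(X,\nu)$. A *configuration* is a finite ordered binary tree labelled by processes. Its leaves are running processes and its inner nodes are suspended parents. Every tree *matches* $*$, and a tree matches a nonterminal $Z$ if it is a single leaf with nonterminal $Z$. The steps are as follows.

- **Local and fork steps.** A leaf $(X,\nu)$ with $\nu\models\varphi$ is replaced by the right-hand side of the rule. All new nodes get the valuation $\nu[R]$.
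- **Join steps.** Consider a node $(U,\mu)$ whose left child is a leaf $(Y,\nu)$ and whose right subtree matches $\pi$. Read unprimed clocks in $\mu$ and primed clocks in $\nu$. If $\varphi$ holds, the whole subtree at this node is replaced by a leaf with nonterminal $X$ and the valuation of $\mathcal C$ obtained by applying $R$.
- **Delays.** A process $(X,\nu)$ *admits* $t\ge0$ if $t=0$ or $\nu+t$ satisfies the invariant of $X$. If all nodes admit $t$, then all clocks of all nodes may advance by $t$.

Steps other than delays are *discrete* and take no time. Since invariants are upper bounds, delays can be split and merged freely. A join *awaits* its right child if $\pi$ is a nonterminal, and *aborts* it if $\pi=*$.

Here is how some standard constructs are expressed, with $\bot$ a patient nonterminal that has no local or fork rules.

- A TBPP [7] has no invariants. It has rules $X\xrightarrow{\varphi;R}\alpha$, where $\alpha$ is a multiset of at most two nonterminals, and its configurations are multisets of processes. A rule with $\alpha=Y+Z$ becomes a fork to $U(Y,Z)$, and a rule with $\alpha=\emptyset$ becomes a local rule to $\bot$. We add $U(\bot,\bot)\to\bot$.
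- A procedure call is a fork with right child $\bot$. On return, the caller can test its own clocks and take over those of the callee.
- To resume exactly when the later of two tasks ends, guess at the fork which one that is and put it on the left. It ends by resetting a clock $x$ and entering a nonterminal with invariant $x\le0$.
- For a race or a timeout, put the guessed winner on the left and abort the loser.

A lower bound on a clock of an awaited child can be checked by that child before it enters $\pi$.

**Decision problems.** Runs start from a leaf $(X_0,\vec 0)$ at time $0$. Given nonterminals $T_1,\dots,T_m$ and a pattern $\pi$, a configuration is a *target* if it has $m$ distinct leaves $(T_1,\vec0),\dots,(T_m,\vec0)$ and every maximal subtree containing none of them matches $\pi$. We ask whether a target can be reached. This is the *coverability* problem if $\pi=*$, and the *reachability* problem if $\pi=\bot$. For TBPP these are the problems of [7]. They are called *simple* if $m=1$.

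In the *regular reachability* problem, the targets are given by a nondeterministic finite bottom-up tree automaton. Its transitions may test the nonterminal of a node and a constraint on the clocks of that node.

Constants are written in binary, and $T_1,\dots,T_m$ are listed explicitly.

## 3 One-Sided Equations over Sets of Numbers

A *one-sided system* has finitely many variables, ranging over subsets of $\mathbb N$, and inclusions of the forms
$$A\supseteq F,\qquad A\supseteq B+C,\qquad A\supseteq B\cap{\uparrow}C,\qquad A\supseteq B\cap{\downarrow}C .$$
Each *constant* $F$ is a finite set. All operations are monotone, so there is a least solution, which we write $A\mapsto[\![A]\!]$. Nested expressions can be broken up with auxiliary variables. In particular we may intersect with intervals, since $[a,b]={\uparrow}\{a\}\cap{\downarrow}\{b\}$.

**Theorem 1.** *Consider a one-sided system with $N$ variables. Suppose that its constants are subsets of $[0,K]$, where $K\ge1$, and that membership in them is decidable in space $s$.*

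1. *The sets $[\![A]\!]$ have a common threshold $n_0$ and period $P$, both at most $2^{O(N^3)}K^{3N}$.*
2. *In space $s+\mathrm{poly}(N,\log K,\log n)$ one can compute such $n_0$ and $P$, decide whether $[\![A]\!]\neq\emptyset$, and decide whether $n\in[\![A]\!]$.*

A test depends only on the minimum or the supremum of $[\![C]\!]$. We first bound these numbers. The difficulty is that they are themselves defined recursively through the tests.

**Fixing the tests.** *Bounds* $(l,u)$ assign to every variable $C$ numbers $l_C\in\mathbb N\cup\{\infty\}$ and $u_C\in\mathbb N\cup\{-1,\infty\}$. Replace ${\uparrow}C$ by $[l_C,\infty)$ and ${\downarrow}C$ by $[0,u_C]$, and let $D_{l,u}$ be the least solution of the resulting system.

Then $n\in D_{l,u}(A)$ iff there is a finite *derivation* with root label $(A,n)$. We call the number in a label the *value* of the node. A leaf has its value in a constant. A sum node has two children whose values add up to its own. A test node has one child of the same value, and this value is at least $l_C$ (a *lower test*) or at most $u_C$ (an *upper test*).

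Call $(l,u)$ *closed* if $l_A\le n\le u_A$ whenever $n\in D_{l,u}(A)$. Let $l^*_A=\min[\![A]\!]$ and $u^*_A=\sup[\![A]\!]$, taken to be $\infty$ and $-1$ for the empty set.

**Lemma 2.** *The bounds $(l^*,u^*)$ are closed, and $D_{l^*,u^*}(A)=[\![A]\!]$. All closed bounds $(l,u)$ satisfy $l\le l^*$ and $u\ge u^*$.*

*Proof.* If $(l,u)$ is closed, then $D_{l,u}$ solves the original system. Hence $[\![A]\!]\subseteq D_{l,u}(A)$, which gives the last claim. The sets $[\![A]\!]$ solve the system with the tests fixed at $(l^*,u^*)$, so $D_{l^*,u^*}(A)\subseteq[\![A]\!]$. Thus $(l^*,u^*)$ is closed, and the reverse inclusion follows. ∎

**Shrinking.** A *repetition above $h$* in a derivation consists of a node $(B,m_1)$ and a descendant $(B,m_2)$ with $m_1>m_2>h$. To *contract* it, replace the subtree at the first node by the subtree at the second, and subtract $m_1-m_2$ from the values of its ancestors. These values stay above $h$. So the result is a derivation, provided that every finite $l_C$ is at most $h$.

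**Lemma 3.** *Let $h\ge K$ be at least every finite $l_C$.*

1. *Every derivation of a value $n>2^Nh$ has a repetition above $h$ with $m_1\le2^{N+1}h$.*
2. *If $D_{l,u}(A)$ has an element greater than $h$, then it has one in $(h,2^Nh]$.*

*Proof.* Descend from the root, always to a child of largest value. Each step at most halves the value, and the last value is at most $K$. The path therefore visits each of the $N+1$ ranges $(2^ih,2^{i+1}h]$ for $0\le i\le N$. Two of these visits have the same variable, which proves (1). For (2), contract repetitions until the root value is at most $2^Nh$. ∎

**Lemma 4.** *Every finite $l^*_A$ is at most $L=2^{N^2}K$.*

*Proof.* Among the $N+1$ numbers $h=2^{jN}K$ with $0\le j\le N$, choose one such that no $l^*_A$ lies in $(h,2^Nh]$. Obtain $l$ from $l^*$ by replacing all entries greater than $h$ with $\infty$. Then $D_{l,u^*}(A)\subseteq[\![A]\!]$.

If $l^*_A>h$, then $D_{l,u^*}(A)$ is empty, since otherwise Lemma 3 would give it an element at most $2^Nh<l^*_A$. So $(l,u^*)$ is closed. Lemma 2 gives $l\le l^*$, so the replaced entries were already infinite. ∎

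**Pumping.** Put $\bar P=(N2^{N+1}L)^N$.

**Lemma 5.** *Let $h\ge\bar P$. Call $C$ large if $u^*_C\ge2^{N+2}h$, and suppose that $u^*_C\le h$ for all other $C$. There is a $P$ with $1\le P\le\bar P$ and the following property. Let $u\le u^*$ satisfy $u_C+P\le u^*_C$ for all large $C$, where $\infty+P=\infty$. If $n\in D_{l^*,u}(A)$ and $n>2^Nh$, then $n+P\in[\![A]\!]$.*

*Proof.* Define a weighted graph on the variables. It has an edge $A\to B$

- of weight $w$, for each inclusion $A\supseteq B+C$ or $A\supseteq C+B$ and each $w\in[\![C]\!]$ with $w\le2^NL$;
- of weight $0$, for each inclusion $A\supseteq B\cap{\uparrow}C$ with $l^*_C$ finite;
- of weight $0$, for each inclusion $A\supseteq B\cap{\downarrow}C$ with $C$ large.

If $B$ lies on a closed walk of positive weight, then it lies on one with fewer than $2N$ edges: take a positive edge and shortest paths to and from it. Fix such a walk, of weight $p_B\le N2^{N+1}L$. Let $P$ be the product of these numbers $p_B$.

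Take an $(l^*,u)$-derivation of $(A,n)$. By Lemma 3 it has a repetition $(B,m_1),(B,m_2)$ above $h$ with $m_1\le 2^{N+1}h$. All ancestors of $(B,m_2)$ have values above $h$, so their upper tests refer to large variables.

Consider the summands that branch off the path between the two nodes. At least one is positive. By Lemmas 3 and 4, each positive one can be replaced by a positive value at most $2^NL$ of the same variable. Hence $B$ lies on a closed walk of positive weight, and $p_B$ is defined.

Insert $P/p_B$ copies of the fixed walk directly above $(B,m_2)$, attaching $(l^*,u^*)$-derivations for its summands. The new nodes on the walk have values in $[m_2,m_2+P]\subseteq(L,2^{N+2}h]$, so they pass their tests under $(l^*,u^*)$. The old ancestors gain $P$, and pass their upper tests because $u_C+P\le u^*_C$. We obtain an $(l^*,u^*)$-derivation of $(A,n+P)$. ∎

**Lemma 6.** *Every finite $u^*_A$ is at most $L'=2^{N(N+2)}\bar P$.*

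*Proof.* Among the $N+1$ numbers $h=2^{j(N+2)}\bar P$ with $0\le j\le N$, choose one such that no $u^*_A$ lies in $(h,2^{N+2}h)$. Take $P$ from Lemma 5, and obtain $u$ from $u^*$ by subtracting $P$ from the entries of the large variables.

We claim that $(l^*,u)$ is closed. Since $D_{l^*,u}(A)\subseteq[\![A]\!]$, a violation would be an $n\in D_{l^*,u}(A)$ with $A$ large and $n>u^*_A-P>2^Nh$. Lemma 5 would then give $n+P\in[\![A]\!]$, although $n+P>u^*_A$.

Lemma 2 now gives $u\ge u^*$. So $u^*_A$ is infinite for every large $A$. ∎

*Proof of Theorem 1(1).* Apply Lemma 5 with $h=L'$ and $u=u^*$, and put $G=2^NL'$. We get $P\le\bar P$ such that
$$n\in[\![A]\!]\ \text{ and }\ n>G\quad\Longrightarrow\quad n+P\in[\![A]\!].\tag{1}$$
Let $n_0=3N\bar P^{\,2}\,2^NG$. It suffices to show that every $n>n_0$ in $[\![A]\!]$ is congruent modulo $P$ to some $n'\in[\![A]\!]$ with $G<n'<n$. Indeed, applying this to $n+P$ and then using (1) gives the converse of (1) above $n_0$.

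Take an $(l^*,u^*)$-derivation of $(A,n)$, and call a node *high* if its value exceeds $2^NG$.

Suppose first that there are $P$ pairwise incomparable high nodes. By Lemma 3, each of their subtrees has a repetition above $G$. Among any $P$ integers, some nonempty subfamily has a sum divisible by $P$. Apply this to the differences $m_1-m_2$ and contract the corresponding repetitions.

Otherwise, the high nodes are covered by fewer than $P$ paths of high nodes starting at the root. The number $n$ is the sum of the values of the non-high children of high nodes. More than $3NP^2$ of these children have positive value, so more than $3NP$ such children are attached to one path. Except at the last node, each of them makes the value drop strictly along the path. The path thus carries more than $NP$ distinct values. Two nodes with distinct values have the same variable and the same residue modulo $P$, and we contract this repetition. ∎

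*Proof of Theorem 1(2).* We first decide $n\in D_{l,u}(A)$ for given bounds. The variables that derive $0$ are computed by saturation. For a positive value, guess a derivation from the root down. At a sum with two positive summands, put the larger on a stack and continue with the smaller. The stack has at most $\log_2 n$ entries, so Savitch's theorem [19] gives the claimed space.

If the finite entries of $(l,u)$ are at most $L'$, Lemma 3 shows that closedness need only be checked for values up to $2^NL'$. Enumerate all such bounds. By Lemmas 2, 4 and 6, $l^*$ is the pointwise maximum and $u^*$ the pointwise minimum over the closed ones. This decides emptiness and membership.

Finally, search for a $P\le\bar P$ such that $n\in[\![A]\!]\Leftrightarrow n+P\in[\![A]\!]$ for all $A$ and all $n\in(n_0,n_0+\bar P]$. By part (1), one exists, and any such $P$ is a period above $n_0$. ∎

## 4 One-Clock TBPP

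Simple reachability asks for one branch that leads to the target while all side branches vanish in time. This is also a one-sided condition. Only the earliest vanishing time of each side branch matters, and the main branch should be as slow as possible. With one clock, both can be computed efficiently.

**Theorem 7.** *Simple reachability for one-clock TBPP is P-complete.*

*Proof.* Hardness follows from emptiness of context-free grammars [7].

For the upper bound, we use the multiset semantics. Assignments $x:=k$ reduce to resets $x:=0$ by storing $k$ in the nonterminal. With intermediate nonterminals, we may assume that branching rules have no guard and no reset. Add a rule $T\xrightarrow{x=0;\,x:=0}\hat T$, where $T$ is the target and $\hat T$ is fresh, and make $\hat T$ the target.

As in [16], let $0=k_0<\dots<k_r$ be $0$ and the constants in the guards. Let $\lambda$ range over the intervals $\{k_0\}<(k_0,k_1)<\dots<\{k_r\}<(k_r,\infty)$. Writing $\xrightarrow{t}$ for a run of duration $t$, define
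$$\mathrm{Van}(X,\lambda)=\{v+t: v\in\lambda,\ (X,v)\xrightarrow{t}\emptyset\},\qquad \mathrm{Hit}(X,\lambda)=\{v+t: v\in\lambda,\ (X,v)\xrightarrow{t}(\hat T,0)\}.$$
We must decide whether $\mathrm{Hit}(X_0,\{0\})\neq\emptyset$. These sets form the least solution of the following inclusions, where $H$ stands for either Van or Hit and each rule must be enabled on $\lambda$:
$$\begin{array}{ll}
H(X,\lambda)\supseteq H(X,\lambda') & \text{for }\lambda'>\lambda,\\
H(X,\lambda)\supseteq H(Y,\lambda) & \text{for }X\to Y\text{ without reset},\\
H(X,\lambda)\supseteq \lambda+H(Y,\{0\}) & \text{for }X\to Y\text{ with reset},\\
H(X,\lambda)\supseteq H(Y,\lambda)\cap \mathrm{Van}(Z,\lambda) & \text{for }X\to Y+Z\text{, in either order},\\
\mathrm{Van}(X,\lambda)\supseteq{\uparrow}\lambda & \text{for }X\to\emptyset,\\
\mathrm{Hit}(\hat T,\{0\})\supseteq\{0\}.
\end{array}$$
To see that the sets satisfy the fourth line, let the same number be witnessed from $(Y,v_1)$ and from $(Z,v_2)$. Branch at clock value $\min(v_1,v_2)$ and let the other child wait. The other lines are immediate. Minimality follows by induction on the number of discrete steps of a run, by considering the first one.

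*Computing Van.* Iterate the inclusions for Van, starting from empty sets. All sets obtained are empty or half-lines $[a,\infty)$ or $(a,\infty)$ with integer $a$. As in Knuth's algorithm [15], the result of each operation is contained in each of its variable arguments. So if a derivation repeats a variable along a branch, cutting out the repetition can only enlarge the derived set. The iteration therefore stabilises after at most as many rounds as there are variables, and the endpoints have polynomially many bits.

*Computing Hit.* The inclusions for Hit now form a graph, with edges from arguments to results. An edge either adds an interval, possibly $\{0\}$, or is a *gate* that intersects with a known upward-closed set $Q$.

It suffices to compute the downward closures of the sets Hit. We have ${\downarrow}(\lambda+A)={\downarrow}(\lambda+{\downarrow}A)$. Moreover, ${\downarrow}(A\cap Q)$ equals ${\downarrow}A$ if ${\downarrow}A$ meets $Q$, and is empty otherwise. The closures are thus the least downward-closed solution $\eta$ of the system in which a gate copies its argument whenever that argument meets $Q$.

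Maintain a set $O$ of open gates, initially empty. Let $\eta_O$ be the least downward-closed solution when open gates copy unconditionally and the other gates are deleted. Computing $\eta_O$ is a longest-path problem from $(\hat T,\{0\})$. A vertex gets $\mathbb R_{\ge0}$ if some path to it uses an unbounded interval, or meets a cycle that adds an interval other than $\{0\}$. For the remaining vertices, contract the cycles and use dynamic programming on sets $[0,a]$ and $[0,a)$.

If the argument of some gate outside $O$ meets its set $Q$ under $\eta_O$, open this gate and repeat. Inductively $\eta_O\subseteq\eta$, because every opened gate also copies under $\eta$. When no further gate opens, $\eta_O$ solves the gated system and so equals $\eta$. There are polynomially many gates. ∎

## 5 Multi-Clock TFJP

**Theorem 8.** *Coverability and reachability for TFJP are EXPSPACE-complete. Regular reachability is 2EXPSPACE-complete.*

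We first describe the behaviour of a TFJP by an exponentially large one-sided system (Lemma 10). We then treat targets with $m$ leaves (Lemma 11) and regular targets (Lemma 12). The lower bounds are Lemma 13.

**States.** Let $M\ge1$ bound the constants in the input. The *phase* of an absolute time $\tau$ is its fractional part. A run from time $\tau$ to time $\tau'$ has $\lfloor\tau'\rfloor-\lfloor\tau\rfloor$ *ticks*. Ticks add up when runs are concatenated.

The *state* of a process $(X,\nu)$ at time $\tau$ is $c=(X,f,(a_x,f_x)_{x\in\mathcal C})$. Here $f$ is the phase of $\tau$, $f_x$ is the phase of $\tau-\nu(x)$, and
$$a_x=\min\bigl(\lfloor\tau\rfloor-\lfloor\tau-\nu(x)\rfloor,\ M+1\bigr).$$
Either $\nu(x)=a_x+f-f_x$, or both numbers exceed $M$. So the state determines the truth of every constraint. It also determines the effect of updates: $x:=k$ sets $(a_x,f_x)$ to $(k,f)$, and $x:=y$ copies a pair.

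We denote by $(n,g)$ the delay with $n$ ticks that ends at phase $g$. It exists if $n+g\ge f$. It turns $c$ into the state $c\oplus(n,g)$, in which $f$ is replaced by $g$ and each $a_x$ by $\min(a_x+n,M+1)$. This state, and whether $c$ admits the delay, depend on $n$ only through $i=\min(n,M+1)$. Put $I_i=\{i\}$ for $i\le M$ and $I_{M+1}=[M+1,\infty)$.

We may therefore consider runs on trees of states. For states $c,d$, a phase $g$ and a pattern $\pi$, define:

- $S(c,d)$ is the set of numbers of ticks of runs from the leaf $c$ to the leaf $d$.
- $W_\pi(c,g)$ is the set of numbers of ticks of runs from the leaf $c$ that end at phase $g$ in a configuration matching $\pi$.

Let an increasing bijection of $[0,1)$ act on all phases in a state. This preserves steps and ticks, since constraints compare phases only by their order. Call two tuples of states and phases *equivalent* if such a bijection maps one to the other. The sets $S(c,d)$ and $W_\pi(c,g)$ depend only on the classes of $(c,d)$ and $(c,g)$.

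A class is given by the nonterminals, the integers $a_x$, and the order type of the phases together with $0$. Tuples of any fixed length thus fall into exponentially many classes, which can be enumerated in exponential time.

Write $\langle A\rangle_\pi$ for ${\downarrow}A$ if $\pi=*$, and for ${\uparrow}A$ otherwise. The next lemma is where the restriction on joins is used.

**Lemma 9.** *Let $c$ have phase $f$, and let $n+g\ge f$. Then $n\in W_\pi(c,g)$ iff $n\in\langle W_\pi(c,g)\rangle_\pi$.*

*Proof.* If $\pi$ is a patient nonterminal, a shorter run can be extended by waiting an integer amount of time. If $\pi=*$, a longer run can be stopped at the required time. ∎

**The system.** Let $\mathcal E$ have a variable $S(c,d)$ for each class of pairs $(c,d)$, and a variable $W_\pi(c,g)$ for each pattern and each class of pairs $(c,g)$. Its inclusions are all instances of the following.

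- **(E1)** $S(c,d)\supseteq\{0\}$ if a local rule takes $c$ to $d$. Also $S(c,c\oplus(i,g))\supseteq\{i\}$ if $i\in\{0,1\}$ and $c$ admits $(i,g)$.
- **(E2)** $S(c,e)\supseteq S(c,d)+S(d,e)$.
- **(E3)** Suppose that a fork takes $c$ to $k(c_1,c_2)$, and that $k$ admits $(i,g)$ with $i\le M+1$. Suppose that a join with pattern $\pi$ takes the parent $k\oplus(i,g)$ and a left child $d_1$ of phase $g$ to $d$. Then
$$S(c,d)\supseteq S(c_1,d_1)\cap I_i\cap\langle W_\pi(c_2,g)\rangle_\pi .$$
- **(E4)** $W_\pi(c,g)\supseteq S(c,d)$ if the leaf $d$ has phase $g$ and matches $\pi$.
- **(E5)** If a fork takes $d$ to $k(d_1,d_2)$, and $k$ admits $(i,g)$ with $i\le M+1$, then
$$W_*(c,g)\supseteq S(c,d)+\bigl(W_*(d_1,g)\cap I_i\cap{\downarrow}W_*(d_2,g)\bigr).$$

Each instance involves a bounded number of states, and equivalent instances give the same inclusion. So $\mathcal E$ is a one-sided system that can be constructed in exponential time. Its constants are subsets of $[0,M+1]$.

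**Lemma 10.** *The sets $S(c,d)$ and $W_\pi(c,g)$ are the least solution of $\mathcal E$.*

*Proof.* A run from $k(c_1,c_2)$ with no join at the root projects to runs from $c_1$ and $c_2$ of the same duration, and $k$ admits this duration. Conversely, any two such runs can be interleaved.

It follows that the sets satisfy the inclusions. For (E3) and (E5), the run of the left child shows that the end time is not before the fork. Lemma 9 then provides a run of the right child with the same end time.

Now take any solution. We show by induction on the number of discrete steps that it contains the number of ticks of every relevant run. At each stage we treat $S$ before $W$.

Cut a run between two leaves at the moments when the configuration is a leaf. Each piece is a local step, a delay, or a stretch from a fork at the root to the next join at the root. Delays split into delays with at most one tick, so (E1) covers the first two kinds. In a piece of the third kind, the runs of the children have fewer discrete steps, so (E3) applies. The pieces are combined by (E2).

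A run that ends in a leaf is covered for $W$ by (E4). Any other run is cut at the last moment when the configuration is a leaf, and (E5) applies. ∎

**Targets.** Given a tree automaton, let $V_q(c,g)$ be the set of numbers of ticks of runs from $c$ that end at phase $g$ in a tree evaluating to $q$. These sets also depend only on the class of $(c,g)$. With the sets $S$ regarded as known, they are the least solution of the following inclusions.

- **(V1)** $V_q(c,g)\supseteq S(c,d)$ if the leaf $d$ has phase $g$ and evaluates to $q$.
- **(V2)** Suppose that a fork takes $d$ to $k(d_1,d_2)$, that $k$ admits $(i,g)$ with $i\le M+1$, and that the automaton can move from $(q_1,q_2)$ to $q$ at a node $k\oplus(i,g)$. Then
$$V_q(c,g)\supseteq S(c,d)+\bigl(I_i\cap V_{q_1}(d_1,g)\cap V_{q_2}(d_2,g)\bigr).$$

This follows by the same interleaving and cutting argument, with induction on the height of the final tree. An instance is positive iff some $V_q(c_0,g)$ is nonempty, where $c_0$ is the initial state and $q$ is accepting.

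The intersection in (V2) is unrestricted. It remains tractable because the first summand of (V2) is already known.

**Lemma 11.** *Coverability and reachability are in EXPSPACE.*

*Proof.* For $J\subseteq\{1,\dots,m\}$, let $V_J$ refer to the targets for $(T_j)_{j\in J}$ and $\pi$. Then $V_\emptyset=W_\pi$. Inclusion (V1) applies to singletons, and (V2) applies to nonempty $J$ and partitions $J=J_1\uplus J_2$.

Starting from $\mathcal E_0=\mathcal E$, we build one-sided systems $\mathcal E_j$ that define the sets $S$, $W$, and all $V_J$ with $|J|\le j$. Consider an instance of (V2) with $|J|\le j$.

If $J_1$ or $J_2$ is empty, replace the corresponding set $W_\pi$ by $\langle W_\pi\rangle_\pi$. By Lemma 9 this does not change the least solution, and the inclusion becomes one-sided.

Otherwise $|J_1|,|J_2|<j$, so the second summand $Q$ is determined by $\mathcal E_{j-1}$. Let $n_0\ge M+1$ and $P$ be a threshold and period for that system. Then
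$$Q=(Q\cap[0,n_0])\ \cup\ \bigl((Q\cap(n_0,n_0+P])+P\mathbb N\bigr).$$
The set $P\mathbb N$ is defined by $A\supseteq\{0\}$ and $A\supseteq A+\{P\}$. So $Q$ is defined from constants contained in $[0,n_0+P]$. We do not store these constants, but answer membership queries using the algorithm for $\mathcal E_{j-1}$.

All these systems have at most $N$ variables, for an $N$ exponential in the input size. If $K_j$ bounds the constants of $\mathcal E_j$, Theorem 1 gives $\log K_j\le O(N^3)+3N\log K_{j-1}$. Hence $\log K_m\le N^{O(m+1)}$, which is still exponential. Each of the $m+1$ levels adds $\mathrm{poly}(N,\log K_m)$ space. ∎

**Lemma 12.** *Regular reachability is in 2EXPSPACE.*

*Proof.* By Theorem 1, the sets $S(c,d)$ and $I_i$ have a common threshold $n_0$ and period $P$ that are at most doubly exponential. Put $[n]=n$ for $n\le n_0+P$, and $[n]=[n-P]$ otherwise. Then $[n]$ determines $[n+1]$ and the membership of $n$ in all these sets.

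For $n=0,1,2,\dots$ we compute which sets $V_q(c,g)$ contain $n$. We store $[n]$ and, for each instance $V\supseteq S+Q$ of (V2), the set
$$\Delta=\{[n-r] : r<n,\ r\in Q\}.$$
The sets containing $n$ are then found by saturation. An instance of (V1) contributes $n$ if $[n]\in S$. An instance of (V2) contributes $n$ if $\Delta$ meets $S$, or if $0\in S$ and $n\in Q$. The result also determines the stored data for $n+1$.

This computation is deterministic and stores doubly exponentially many bits. It therefore enters a cycle, and a counter with doubly exponentially many bits tells us when to stop. ∎

The proof also shows that the set of times at which a regular target can be reached is a computable, ultimately periodic union of integer points and open unit intervals.

**Lemma 13.** *Simple coverability and simple reachability are EXPSPACE-hard, and regular reachability is 2EXPSPACE-hard. This holds without invariants and aborts, and with constants in $\{0,1\}$.*

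The proof is in Appendix A. It completes the proof of Theorem 8.

## 6 Two-Sided Joins

**Theorem 14.** *Simple coverability, simple reachability and regular reachability are undecidable with one clock in each of the following extensions of TFJP:*

1. *for some fixed $k\ge0$, a join may test $x\le k$ on the clock of an awaited right child;*
2. *a join may copy the clock of an awaited right child;*
3. *a join may await a nonterminal that has an invariant.*

*Proof.* Jeż and Okhotin [13] proved that emptiness is undecidable for conjunctive grammars over a one-letter alphabet. Equivalently, it is undecidable whether $[\![A_0]\!]\neq\emptyset$ for the least solution of a system of inclusions $A\supseteq\{0\}$, $A\supseteq\{1\}$, $A\supseteq B+C$ and $A\supseteq B\cap C$.

We first implement one-sided intersection in an ordinary TFJP with one clock $z$. Each variable is a nonterminal, and a patient nonterminal $D$ signals completion.
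$$\begin{array}{lll}
A\supseteq\{0\}: & A\xrightarrow{z=0}D\\
A\supseteq\{1\}: & A\xrightarrow{z=1;\,z:=0}D\\
A\supseteq B+C: & A\xrightarrow{z=0}U_C(B,\bot), & U_C(D,\bot)\xrightarrow{z'=0;\,z:=0}C\\
A\supseteq B\cap{\uparrow}C: & A\xrightarrow{z=0}U(B,C), & U(D,D)\xrightarrow{z'=0;\,z:=0}D
\end{array}\tag{2}$$
The nonterminal $D$ is always entered with $z=0$. So each join occurs at the instant when its left child completes. By induction on derivations and on runs, $(A,0)$ can become $(D,0)$ in time exactly $t$ iff $t\in[\![A]\!]$.

In each extension, we can make the last row of (2) compute $B\cap C$ by forcing the right child to complete at the same instant.

1. Replace the guard $z=1$ by $z=k+1$, which rescales time, and test $z\le k$ on the right child. Completion times are multiples of $k+1$, so the two must be equal.
2. Copy the clock of the right child into $z$, and test $z=0$ in an extra step before entering $D$.
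3. Give $D$ the invariant $z\le0$.

Finally, add $X_0\xrightarrow{z=0}U_0(A_0,\bot)$ and $U_0(D,\bot)\xrightarrow{z:=0}T$. The nonterminal $T$ can occur only as the whole configuration. It can be reached iff $[\![A_0]\!]\ne\emptyset$. ∎

## 7 Conclusion

Recursion, joins, deadlines and cancellation can all be added to timed networks with any number of clocks, provided that each join observes the timing of only one child. Table 1 compares the models. For one-clock TBPP, Theorem 7 closes the remaining gap in the table of results of [7].

| | Coverability | Reachability | Regular reachability |
|---|---|---|---|
| TBPP | PSPACE [7] | EXPTIME [7] | in 2EXPSPACE (Thm 8) |
| TFJP | EXPSPACE (Thm 8) | EXPSPACE (Thm 8) | 2EXPSPACE (Thm 8) |
| Two-sided joins, one clock | undecidable (Thm 14) | undecidable (Thm 14) | undecidable (Thm 14) |

*Table 1. Complexity entries are completeness results, except where marked "in".*

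We have not determined the complexity of TFJP with a fixed number of clocks and binary constants. We also leave open the extensions by diagonal constraints and by threads that outlive the call that created them.

## A Proof of Lemma 13

**Succinct systems.** A *succinct system* has inclusions of the four forms in (2). Its variables are named by bit strings of a fixed length, and a Boolean circuit decides which inclusions are present. We build in polynomial time a TFJP in which a call to the variable $A$ can complete after time $t$ iff $t\in[\![A]\!]$.

Besides $z$, use one clock for each bit of three names and for each gate of the circuit. Bits are written by $x:=0$ and $x:=1$. They are read only when $z=0$ certifies that no time has passed since they were written.

A call starts with the name $A$ stored in clocks. In zero time, it guesses an inclusion for $A$ and checks it with the circuit. It then proceeds as in (2). For $B\cap{\uparrow}C$, both children inherit the clocks, and each selects its own name.

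For $B+C$, the name $C$ is saved by nested forks with right child $\bot$, one for each bit, with the position and the bit recorded in the parent's nonterminal. The innermost child calls $B$. When it completes, the corresponding joins restore the bits one at a time. Each requires $z'=0$, resets $z$, and copies the bits restored so far. The resulting process calls $C$.

As in Section 6, a final join, which now resets all clocks, produces a target $T$. So non-emptiness for succinct systems reduces to simple coverability and to simple reachability.

**First case: EXPSPACE.** We combine Savitch's recursion [19] with testing the most significant field of a number by an inequality, as in [9].

Take a deterministic exponential-space machine and an input. Encode configurations as $\ell$-bit numbers, with $\ell$ exponential. Let $a_{\rm in}$ be the initial configuration, and assume a unique accepting configuration $a_{\rm acc}$ that is its own successor. Let $\rho_0$ be the step relation and $\rho_{i+1}=\rho_i\circ\rho_i$. The machine accepts iff $(a_{\rm in},a_{\rm acc})\in\rho_\ell$.

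Call a relation on a fixed number of $\ell$-bit numbers *automatic* if a polynomial-size finite automaton recognises it, reading the numbers in parallel. The relation $\rho_0$, equality, bitwise complement and the set $\{(a_{\rm in},a_{\rm acc})\}$ are automatic.

For an automatic relation $\rho$ and exponents $e_j$ of polynomially many bits, a succinct system can define
$$\Bigl\{\textstyle\sum_j a_j2^{e_j} : \vec a\in\rho\Bigr\}.$$
Use a variable for each bit position and automaton state. Each transition adds the powers of two given by its letter, and these are defined by $\{2^{e+1}\}=\{2^e\}+\{2^e\}$.

Put $\Phi=2^{4\ell}$, and identify numbers below $\Phi$ with quadruples of $\ell$-bit numbers. A variable $A$ *encodes* $Y\subseteq[0,\Phi)$ at *offset* $c$ and *weight* $w$ if
$$[\![A]\!]\cap[0,c+\Phi w)=\{c+pw : p\in Y\}.$$
Weights will be powers of $\Phi$. Encodings are closed under two operations.

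*Sum.* Suppose $A$ and $A'$ encode $Y$ and $Y'$ at the same offset $c$ and weight $w$, and $Y+Y'\subseteq[0,\Phi)$. Then $A+A'$ encodes $Y+Y'$ at offset $2c$ and weight $w$. Indeed, all elements of both sets are at least $c$, so a summand of at least $c+\Phi w$ gives a sum of at least $2c+\Phi w$.

*Image.* Let $\rho\subseteq[0,\Phi)^2$ be automatic. Put $w'=w/\Phi$ and $c'=c+(\Phi-1)w$, and define
$$A'\supseteq\bigl(A+\{(\Phi-1-p)w+p'w' : (p,p')\in\rho\}\bigr)\cap{\uparrow}\{c'\}.$$
Then $A'$ encodes $\rho(Y)$ at offset $c'$ and weight $w'$. To see this, note that $c'+\Phi w'=c+\Phi w$, so elements of $A$ from $c+\Phi w$ onwards are irrelevant. An element $c+p_0w$ with $p_0\in Y$ gives the sum $c'+(p_0-p)w+p'w'$. As $p'w'<w$, this lies in $[c',c'+w)$ iff $p=p_0$.

We now define variables $A_i$ encoding $\{(0,0,a,b):(a,b)\in\rho_i\}$ at weight $\Phi^{2(\ell-i)+1}$. The variable $A_0$ is defined directly, with offset $0$. Given $A_i$, take its images under $(0,0,a,b)\mapsto(a,b,0,0)$ and under the identity, and add them. The image of the sum under the partial map $(a,b,b,d)\mapsto(0,0,a,d)$ is $A_{i+1}$.

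Finally, let $A_{\rm fin}$ be the image of $A_\ell$ under the single pair $(0,0,a_{\rm in},a_{\rm acc})\mapsto0$, and let $c$ be its offset. This variable encodes $\{0\}$ if the machine accepts, and $\emptyset$ otherwise. Thus $\{c\}\cap{\uparrow}A_{\rm fin}$ is nonempty iff the machine accepts.

The singleton offsets are defined by variables through the recurrences $c\mapsto2c$ and $c\mapsto c+(\Phi-1)w$. All names have polynomially many bits, and inclusions can be recognised in polynomial time. So the system is succinct.

Applied to a polynomial-space machine, the same construction gives an explicit system of polynomial size. Together with Theorem 1, this shows that non-emptiness for explicitly given one-sided systems is PSPACE-complete.

**Second case: 2EXPSPACE.** We use the encoding of computations from the lower bound for existential countdown games [12], with delays made doubly exponential by recursion.

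Take a deterministic machine that uses at most $2^{2^n}$ cells, where $n$ is polynomial in the input length. Write its successive configurations as an infinite word $s_0s_1\cdots$, in blocks of length $\ell=e+1+2^{2^n}$ that start with a marker. The first block has the marker and the input, with the initial state, in positions $0,\dots,e-1$, followed by blanks. There is a function $\delta$ such that
$$s_r=\delta(s_{r-\ell-1},s_{r-\ell},s_{r-\ell+1})\qquad\text{for all }r>\ell .$$

The sets $\{2^{2^n}\}$ and $[0,2^{2^n}]$ arise from $\{1\}$ and $\{0,1\}$ by $2^n$ doublings $A\mapsto A+A$. Hence a succinct system defines $\{\ell-1\}$, and the set $\{r\le\ell:s_r=a\}$ for each letter $a$.

For each letter $a$, introduce a nonterminal $Y_a$ with two kinds of behaviour.

- It calls $\{r\le\ell:s_r=a\}$, and on completion becomes a leaf $\mathit{Ok}$ with $z=0$.
- It chooses $b,c,d$ with $\delta(b,c,d)=a$ and calls $\{\ell-1\}$. On completion it forks three processes, using two parents with a nonterminal $F$ that has no join rules. These processes wait exactly $2$, $1$ and $0$ time units, and then become $Y_b$, $Y_c$ and $Y_d$, respectively.

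Let the targets be the trees whose inner nodes are all $F$ and whose leaves are all $\mathit{Ok}$ with $z=0$. This set is regular.

In a run of duration $r$ that takes the second option and ends in a target, $Y_b$, $Y_c$ and $Y_d$ have exactly $r-\ell-1$, $r-\ell$ and $r-\ell+1$ time units left. By induction, $Y_a$ can reach a target in time exactly $r$ iff $r\in\mathbb N$ and $s_r=a$. Let the initial nonterminal choose any $Y_a$ for which $a$ contains the accepting state. A target is then reachable iff the machine accepts. ∎
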